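\documentclass[twoside,a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sH}{\mathsf H}
\newcommand{\bi}{\mathbf i}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\End}{End}
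\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title[Harish-Chandra isomorphism for Kostant's integral form]{Harish-Chandra isomorphism\\ for Kostant's integral form in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the center of Kostant's \(\Z\)-form of \(U(\mathfrak{gl}_n)\) and of \(U(\mathfrak{sl}_n)\), and the center of the integral Schur algebra \(S_\Z(n,r)\), for all \(n\) and \(r\). Each is cut out of the rational center by explicit congruences. These results follow from a restriction theorem over an arbitrary commutative ring: a central distribution on \(\GL_n\) is determined by its values on the Gelfand--Tsetlin algebra.
\end{abstract}

\maketitle

\tableofcontents

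\section{Introduction}\label{sec:introduction}

\subsection{Main results}

Over \(\Q\), the center of the enveloping algebra of \(\mathfrak{gl}_n\) is a ring of symmetric polynomials. It is natural to ask which of these polynomials come from Kostant's \(\Z\)-form, that is, which central elements preserve all integral representations of \(\GL_n\). We answer this question for every \(n\) and in every degree, without excluding any prime.

Let \(G=\GL_n\) and \(U=U(\mathfrak{gl}_n(\Q))\). Kostant's form \cite{Kostant} is the subring \(U_\Z\subset U\) generated by
\[
\frac{E_{ab}^{\,j}}{j!}\quad(a\ne b),\qquad \binom{E_{aa}}{j}\qquad(j\ge0).
\]
Put \(\rho=(n-1,\ldots,1,0)\). We normalize the Harish-Chandra isomorphism
\[
\HC:Z(U)\iso\Q[m_1,\ldots,m_n]^{\fS_n}
\]
so that \(z\) acts on the simple module of highest weight \(\lambda\) by \(\HC(z)(\lambda+\rho)\).

Let \(T_i\) be the shift operator \(m_i\mapsto m_i+1\), and put
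\[
\Lambda_n=\Z[T_1,\ldots,T_n]^{\fS_n},\qquad
\delta_n=\prod_{i<j}\frac{m_i-m_j}{j-i}.
\]
The ring \(\Lambda_n\) preserves the alternating polynomials. It therefore acts on the symmetric polynomials by
\[
\varphi*f=\delta_n^{-1}\,\varphi(\delta_nf).
\]
Starting from \(\cC_0=\Z\), define
\begin{equation}\label{eq:Cn}
\cC_n=\bigl\{f\in\Q[m_1,\ldots,m_n]^{\fS_n}:
(\varphi*f)(m_1,\ldots,m_{n-1},0)\in\cC_{n-1}\text{ for all }\varphi\in\Lambda_n\bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
For every \(n\ge1\), the Harish-Chandra isomorphism restricts to an isomorphism of rings
\[
\HC:Z(U_\Z)\iso\cC_n.
\]
\end{theorem}

For a given \(f\), condition~\eqref{eq:Cn} is a finite list of congruences. Indeed, it suffices to take for \(\varphi\) the monomial symmetric polynomials in the \(T_i-1\), and those of degree greater than \(\deg f\) annihilate \(f\).

\begin{corollary}\label{cor:sl}
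The center of Kostant's form of \(U(\mathfrak{sl}_n(\Q))\) is isomorphic, under \(\HC\), to the ring of those \(f\in\cC_n\) which depend only on the differences \(m_i-m_j\).
\end{corollary}
\begin{proof}
The two Kostant forms consist of the distributions taking integer values on \(\Z[\mathrm{SL}_n]\) and on \(\Z[\GL_n]\) \cite[II.1.12]{Jantzen}. As \(\Z[\GL_n]\to\Z[\mathrm{SL}_n]\) is surjective, the first form is \(U_\Z\cap U(\mathfrak{sl}_n(\Q))\). Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The rank-one case}\label{subsec:rankone}

The ring \(\cC_1\) consists of the integer-valued polynomials. For \(n=2\) there are further conditions. Let \(f\) be an even polynomial in \(m=m_1-m_2\). The ring \(\Lambda_2\) is spanned by the elements \((T_1T_2)^j\) and \((T_1T_2)^j(T_1^a+T_2^a)\). The operator \(T_1T_2\) acts trivially on polynomials in \(m\), and
\[
\bigl((T_1^a+T_2^a)*f\bigr)(b,0)=\frac{(b+a)f(b+a)+(b-a)f(b-a)}{b}.
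\]
Thus the center of Kostant's form of \(U(\mathfrak{sl}_2)\) is the ring of even integer-valued polynomials \(f\) such that
\begin{equation}\label{eq:sl2}
a\bigl(f(a+b)-f(a-b)\bigr)\equiv0\pmod b\qquad(a,b\ge1).
\end{equation}

For example, \(f=m^2(m^2-1)/12\) is even and integer-valued. It violates~\eqref{eq:sl2} for \((a,b)=(1,3)\), because \(f(4)-f(-2)=19\). The least \(N\ge1\) with \(Nf\in\cC_2\) is therefore divisible by \(3\). The corresponding central element is nonzero modulo \(3\), although its Harish-Chandra image vanishes modulo \(3\) at every weight. So the Harish-Chandra map need not remain injective after reduction modulo a prime.

\subsection{Schur algebras}

Let \(S_R(n,r)=\End_{\fS_r}((R^n)^{\otimes r})\) be the Schur algebra over a commutative ring \(R\). A central element of \(S_\Q(n,r)\) is given by its eigenvalues \(f(\lambda)\), where \(\lambda\) runs through the partitions of \(r\) with at most \(n\) parts. Write \(\dim_k\lambda\) for the dimension of the simple \(\GL_k(\Q)\)-module of highest weight \(\lambda\), and \(c^\mu_{\lambda\nu}\) for the Littlewood--Richardson coefficients.

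\begin{theorem}\label{thm:schur}
The central element with eigenvalues \(f(\lambda)\) lies in \(S_\Z(n,r)\) if and only if
\begin{equation}\label{eq:schur}
\sum_{\lambda^1,\ldots,\lambda^n}f(\lambda^n)\prod_{k=1}^n
c^{\lambda^k}_{\lambda^{k-1}\,\nu^k}\,
\frac{\dim_k\lambda^k}{\dim_k\lambda^{k-1}}\ \in\ \Z
\end{equation}
for all partitions \(\nu^1,\ldots,\nu^n\) of total size \(r\). Here \(\lambda^0=\varnothing\), and the partitions \(\nu^k\) and \(\lambda^k\) have at most \(k\) parts.
\end{theorem}

By integral Schur--Weyl duality \cite[Thm.~4.1]{DP}, this also describes the center of the image of \(\Z\fS_r\) in \(\End((\Z^n)^{\otimes r})\).

For \(n=2\), let \(f_m\) be the eigenvalue on the simple module of dimension \(m\). The calculation of Section~\ref{subsec:rankone} turns~\eqref{eq:schur} into the following conditions. Every \(f_m\) is an integer, and for \(m>m'\) both \((m+m')/2\) and \((m-m')/2\) divide \(m(f_m-f_{m'})\).

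\subsection{Gelfand--Tsetlin restriction}

Let \(X=(X_{ab})\) be the generic \(n\times n\) matrix, and let \(X^{(k)}\) be its upper left \(k\times k\) corner. Put
\[
\cO_k=\Z[X_{ab}:a,b\le k],\qquad \cO=\cO_n.
\]
We identify \(\Lambda_k\) with the subring of \(\cO_k\) generated by the coefficients of the characteristic polynomial of \(X^{(k)}\), by regarding \(T_1,\ldots,T_k\) as the eigenvalues. The \emph{Gelfand--Tsetlin algebra} is
\[
\Gamma_n=\Lambda_1\Lambda_2\cdots\Lambda_n\subset\cO.
\]
Its complex form is studied in \cite{KW}. Let \(\cO_G\) be the module of coinvariants for the conjugation action of the group scheme \(G\), as defined in Section~\ref{subsec:functionals}. Elements of \(S_R(n,r)\) and of the hyperalgebra \(\Dist(G_R)=U_\Z\otimes R\) are \(R\)-valued functionals on \(\cO\).

\begin{theorem}\label{thm:GT}
The map \(\Gamma_n\to\cO_G\) is surjective. Consequently, over every commutative ring \(R\), a central element of \(\Dist(G_R)\) or of \(S_R(n,r)\) is determined by its restriction to \(\Gamma_n\).
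\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:schur} follow by applying the first assertion to functionals with values in \(\Q/\Z\). When \(R\) has torsion, Theorem~\ref{thm:GT} gives an injective substitute for the Harish-Chandra map, but we do not determine its image. We also make no claim about root systems of other types.

\subsection{Earlier methods}

In characteristic zero, Okounkov and Olshanski give a distinguished basis of \(Z(U)\) \cite{OO}, and Geetha and Prasad give a basis of the center of the Schur algebra \cite{GP}. Chen and Yu study the centers of \(q\)-Schur algebras at a generic parameter, and note that the integral questions need further arguments \cite{CY}.

The study of the center of the hyperalgebra in positive characteristic goes back to Haboush \cite{Haboush}. For \(\mathrm{SL}_2\), Tubbenhauer and Wedrich compute the center of the category of tilting modules from a presentation by a quiver with relations \cite{TW}.

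The closest earlier work is that of Tange \cite[\S\S1.5--1.6]{Tange}. He uses the translation \(X\mapsto X-1\) to identify the center of \(\Dist(G)\), as a vector space, with the direct sum of the centers of the algebras \(S(n,r)\). For \(r\le n\), the class sums of \(\fS_r\) form a basis of the latter center. This determines the center of \(\Dist(G)\) in degrees at most \(n\). He also shows that for \(r>n\) the class sums need not span, so the method does not extend to higher degrees. To our knowledge, no description of the integral centers for general \(n\) was known beyond this range.

\subsection{Strategy of proof}

Since class sums do not produce the whole center, we work with its dual. It suffices to show that a central distribution \(z\) over \(\F_p\) which vanishes on \(\Gamma_n\) is zero.

Following Bernstein \cite{Bernstein}, we form new central elements from \(z\) by taking partial traces. Let \(V\) be the natural module. The degenerate affine Hecke algebra \(\sH_l\) acts on \(M\otimes V^{\otimes l}\) for every module \(M\) \cite{AS}. For \(h\in\sH_l\), the trace of \(zh\) over \(V^{\otimes l}\) defines a central distribution \(D_hz\).

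The main step is Theorem~\ref{thm:detection}, \emph{the Steinberg detection lemma}. It says that \(z=0\) if all \(D_hz\) act by zero on the Steinberg component. To prove it, we filter \(\sH_{s+l}\) by double cosets, as in the Mackey theorem \cite[\S3.5]{Kleshchev}. This reduction is similar in spirit to the use of elements of minimal length in cocenters of Hecke algebras \cite{HN}. We also use the weights attached to blocks in \cite[\S7.5]{CR}. Each step of the filtration contributes only through blocks whose weights satisfy
\[
\gamma+\gamma'=2\omega,
\]
where \(\omega\) is the weight of the Steinberg component. All weights lie in a simplex of which \(\omega\) is a vertex. Hence \(\gamma=\gamma'=\omega\), and the reduction never leaves the Steinberg component.

We then show that the operators \(D_h\) preserve the condition \(z(\Gamma_n)=0\). Finally, the Steinberg component is equivalent to the category of all \(G\)-modules through a Frobenius twist. This equivalence respects \(\Gamma_n\) and lowers the height of the Frobenius kernel on which \(z\) is supported, so we can conclude by induction.

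\subsection{Structure of the paper}
Section~\ref{sec:preliminaries} introduces invariant distributions and the operators \(D_h\). The Steinberg detection lemma is proved in Section~\ref{sec:detection}. Section~\ref{sec:corner} compares the operators \(D_h\) with restriction to \(\GL_{n-1}\). Section~\ref{sec:completion} carries out the induction and derives the congruences.

\subsection{Disclosure of AI use}
This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Functionals and invariants}\label{subsec:functionals}

Let \(g\) be the generic point of \(G\). The ring \(\Z[G]\) is a free \(\Z\)-module. Choose a basis, and let \(J\subset\cO\) be spanned by the coefficients of all the elements
\[
F(gXg^{-1})-F(X)\in\cO\otimes\Z[G]\qquad(F\in\cO).
\]
This is a graded subgroup, and we put \(\cO_G=\cO/J\). An additive map from \(\cO\) to an abelian group is \emph{invariant} if it vanishes on \(J\).

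Let \(\fm\subset\cO\) be the ideal of the identity matrix. A \emph{distribution} over \(R\) is an additive map \(\cO\to R\) which vanishes on a power of \(\fm\). Since \(\det X\) is a unit modulo every power of \(\fm\), distributions extend to \(\Z[G]\). They form the algebra \(\Dist(G_R)\), and
\[
\Dist(G_\Q)=U,\qquad \Dist(G_\Z)=U_\Z;
\]
see \cite[II.1.12]{Jantzen}. The Schur algebra \(S_R(n,r)\) consists of the additive maps \(\cO\to R\) which vanish in all degrees other than \(r\). In both cases, \(z\) acts on \((R^n)^{\otimes d}\) by the matrix \(z(X^{\otimes d})\).

\begin{lemma}\label{lem:central}
An element of \(\Dist(G_R)\) or of \(S_R(n,r)\) is central if and only if it is invariant.
\end{lemma}
\begin{proof}
Invariance of \(z\) means that \(z(X^{\otimes d})\) commutes with \(g^{\otimes d}\) for every \(d\). The coefficients of \(g^{\otimes d}\), as a polynomial in the entries of \(g\), span \(S_R(n,d)\). This proves the assertion for Schur algebras.

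The homomorphism \(\Dist(G_R)\to\prod_dS_R(n,d)\) is injective. It maps onto each factor, because the polynomials of degree at most \(d\) map isomorphically onto \(\cO/\fm^{d+1}\). The assertion for \(\Dist(G_R)\) follows.
\end{proof}

For \(\varphi\in\Lambda_n\) and a functional \(z\), put \((\varphi z)(F)=z(\varphi F)\). If \(z\) is invariant, so is \(\varphi z\). The restriction of an invariant functional to \(\cO_{n-1}\) is invariant for \(\GL_{n-1}\).

\subsection{Matrix-valued distributions}

From here until the end of Section~\ref{subsec:modp}, we fix a prime \(p\) and work over \(\F_p\). The symbols \(G\), \(\cO_k\), \(\Lambda_k\) and \(\Gamma_n\) denote the base changes to \(\F_p\). Modules are finite-dimensional representations of the group scheme \(G\). Let \(V=\F_p^n\), with matrix units \(e_{ab}\in\End(V)\).

Let \(\cZ\) be the space of invariant distributions. Let \(\cZ(V)\) be the space of linear maps \(\eta:\cO\to\End(V)\) which vanish on a power of \(\fm\) and satisfy
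\[
\eta\bigl(F(gXg^{-1})\bigr)=g^{-1}\eta(F)g.
\]
We use three families of derivations of \(\cO\). Put
\[
\partial_{ab}=\frac{\partial}{\partial X_{ab}},\qquad
R_{ab}=\sum_cX_{ca}\partial_{cb},
\]
and let \(\ad_{ab}\) send the entries of \(X\) to those of \([e_{ab},X]\). Differentiating the invariance conditions gives
\begin{equation}\label{eq:infinitesimal}
z(\ad_{ab}F)=0,\qquad \eta(\ad_{ab}F)=[\eta(F),e_{ab}]
\qquad(z\in\cZ,\ \eta\in\cZ(V)).
\end{equation}

We have the trace \(\tr:\cZ(V)\to\cZ\), and the map \(\iota:\cZ\to\cZ(V)\) given by \((\iota z)(F)=z(F)\operatorname{id}_V\). The ring \(\Lambda_n\) acts on \(\cZ(V)\) as it does on \(\cZ\). Define
\[
(x\eta)(F)=\sum_{a,b}e_{ab}\,\eta(X_{ab}F),\qquad
(\xi\eta)(F)=\sum_{a,b}\eta(\partial_{ab}F)\,e_{ba},\qquad
y=x\xi-n.
\]
These operators preserve \(\cZ(V)\), because the tensors \(\sum X_{ab}\otimes e_{ab}\) and \(\sum\partial_{ab}\otimes e_{ba}\) are invariant. The operator \(x\) commutes with \(\Lambda_n\). Put \(\chi(t)=\det(t-X)\in\Lambda_n[t]\).

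\begin{lemma}\label{lem:relations}
The following identities hold on \(\cZ(V)\).
\begin{enumerate}
\item\label{item:leftright} For \(P\in\Lambda_n[t]\),
\[
(P(x)\eta)(F)=\sum_{a,b}e_{ab}\,\eta\bigl(P(X)_{ab}F\bigr)=\sum_{a,b}\eta\bigl(P(X)_{ab}F\bigr)\,e_{ab}.
\]
In particular, \(\chi(x)=0\).
\item\label{item:rankone} \(x\xi-\xi x=\iota\circ\tr\).
\item\label{item:chi} \(\displaystyle\xi\,\chi(t)-\chi(t)\,\xi=\frac{\chi(t)-\chi(x)}{t-x}\).
\item\label{item:y} \((y\eta)(F)=\sum_{a,b}\eta(R_{ab}F)\,e_{ba}\).
\end{enumerate}
\end{lemma}
\begin{proof}
We have \(\sum\ad_{ab}(X_{ab})=\sum(X_{bb}-X_{aa})=0\). The derivation \(\sum X_{ab}\ad_{ab}\) is zero, since it sends \(X\) to \([X,X]\). Hence \(\sum\ad_{ab}(X_{ab}F)=0\), and~\eqref{eq:infinitesimal} gives \(\sum[\eta(X_{ab}F),e_{ab}]=0\). This is~\eqref{item:leftright} for \(P=t\). The general case follows by iteration, and \(\chi(x)=0\) is the Cayley--Hamilton theorem.

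By the Leibniz rule,
\[
(x\xi\eta)(F)=\sum e_{ij}\,\eta\bigl(\partial_{ab}(X_{ij}F)\bigr)e_{ba}
=(\xi x\eta)(F)+\sum e_{ab}\,\eta(F)\,e_{ba}.
\]
The last sum is \(\tr(\eta(F))\operatorname{id}_V\), which proves~\eqref{item:rankone}.

For~\eqref{item:chi}, use the Leibniz rule, the second expression in~\eqref{item:leftright}, and the formulas
\[
\partial_{ab}\chi(t)=-\adj(t-X)_{ba},\qquad
\adj(t-X)=\frac{\chi(t)-\chi(X)}{t-X}.
\]
The same expression for \(x\) gives
\[
(x\xi\eta)(F)=\sum_{a,b,c}\eta\bigl(\partial_{cb}(X_{ca}F)\bigr)e_{ba}
=\sum_{a,b}\eta(R_{ab}F)\,e_{ba}+n\,\eta(F),
\]
which is~\eqref{item:y}.
\end{proof}

Identity~\eqref{item:rankone} is a form of the rank-one commutator relation of the Calogero--Moser system \cite{KKS}.

\subsection{Partial traces}

Let \(M\) be a module with representing matrix \(\pi_M(X)\). Applying \(z\in\cZ\) or \(\eta\in\cZ(V)\) to the entries of this matrix gives
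\[
z_M\in\End_G(M),\qquad \eta_M\in\End_G(M\otimes V).
\]
The maps \(z_M\) commute with all homomorphisms of modules, and we often omit the subscript. Write \(\tr_l\) for the partial trace over the last \(l\) factors of \(M\otimes V^{\otimes l}\). It takes \(G\)-endomorphisms to \(G\)-endomorphisms.

Let \(\Omega=\sum E_{ab}\otimes e_{ba}\in\End_G(M\otimes V)\). Since \(R_{ab}\pi_M=\pi_ME_{ab}\), Lemma~\ref{lem:relations} gives
\begin{equation}\label{eq:module-actions}
(\tr\eta)_M=\tr_1(\eta_M),\qquad
(x^l\iota z)_M=z\bigl(\pi_M(X)\otimes X^l\bigr),\qquad
(y\eta)_M=\eta_M\,\Omega.
\end{equation}

The degenerate affine Hecke algebra \(\sH_l\) is generated by \(\F_p\fS_l\) and \(\F_p[y_1,\ldots,y_l]\). The simple transposition \(\sigma_a\) satisfies \(y_{a+1}\sigma_a=\sigma_ay_a+1\) and commutes with the other \(y_b\). Filtering by degree in the \(y_a\) gives
\[
\operatorname{gr}\sH_l=\F_p[y_1,\ldots,y_l]\rtimes\fS_l;
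\]
see \cite[\S3.2]{Kleshchev}. The algebra \(\sH_l\) acts on \(M\otimes V^{\otimes l}\) by \(G\)-endomorphisms \cite{AS}, \cite[\S7.5]{CR}. The group \(\fS_l\) permutes the copies of \(V\), and \(y_a\) is the operator \(\Omega\) on \((M\otimes V^{\otimes(a-1)})\otimes V\).

Define operators on \(\cZ\) by
\[
D_{l,a}=\tr\circ\,y^a\circ x^l\circ\iota\qquad(l\ge1,\ a\ge0).
\]

\begin{lemma}\label{lem:traces}
Let \(h\in\sH_l\).
\begin{enumerate}
\item\label{item:cyclic} For every \(\psi\in\End_G(M\otimes V^{\otimes l})\), one has \(\tr_l(h\psi)=\tr_l(\psi h)\).
\item\label{item:Dh} There is an operator \(D_h\) in the algebra generated by all the \(D_{l',a}\) such that
\[
\tr_l(z_{M\otimes V^{\otimes l}}\,h)=(D_hz)_M
\]
for every \(z\in\cZ\) and every module \(M\).
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\eqref{item:cyclic} is clear for permutations. For \(h=y_a\), first take the trace over the last \(l-a\) factors. This reduces the claim to the case \(l=1\), \(h=\Omega\). Since \(\psi\) commutes with \(E_{ab}\otimes1+1\otimes e_{ab}\),
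\[
\tr_1(\Omega\psi-\psi\Omega)
=\sum_{a,b}\tr_1\bigl((1\otimes e_{ba})[E_{ab}\otimes1,\psi]\bigr)
=-\sum_{a,b}\tr_1\bigl((1\otimes[e_{ba},e_{ab}])\psi\bigr)=0.
\]

By~\eqref{item:cyclic}, the map \(h\mapsto\tr_l(zh)\) vanishes on commutators. Let \(c_j\in\fS_j\) be a \(j\)-cycle. Modulo commutators, \(\sH_l\) is spanned by the elements
\begin{equation}\label{eq:cocenter}
c_{l_1}y_1^{a_1}\otimes\cdots\otimes c_{l_k}y_1^{a_k}\in\sH_{l_1}\otimes\cdots\otimes\sH_{l_k}\subset\sH_l.
\end{equation}
By induction on the degree, it suffices to check this in \(\operatorname{gr}\sH_l\). There we may conjugate a permutation \(\sigma\) to a product of cycles on consecutive indices. The congruence \(\sigma y_aP\equiv\sigma y_{\sigma(a)}P\), valid for every polynomial \(P\), then leaves one variable in each cycle.

The trace of \(X^{\otimes l}c_l\) over the last \(l-1\) factors is \(X^l\). Hence~\eqref{eq:module-actions} gives
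\[
\tr_l(z\,c_ly_1^a)=\tr_1\bigl((x^l\iota z)_M\,\Omega^a\bigr)=(D_{l,a}z)_M.
\]
For the element~\eqref{eq:cocenter} we can therefore take \(D_h=D_{l_1,a_1}\cdots D_{l_k,a_k}\).
\end{proof}

\subsection{Residues and the Steinberg component}\label{subsec:steinberg}

Let \(L(\lambda)\) be the simple module of highest weight \(\lambda\), and put \(\St_j=L((p^j-1)\rho)\) for \(j\ge1\). Write \(M^{(1)}\) for the Frobenius twist of \(M\). We use two standard facts \cite[II.3.18 and II.10.5]{Jantzen}.
\begin{enumerate}
\item[(S1)] The module \(\St_j\) is both a Weyl module and an induced module.
\item[(S2)] The functor \(M\mapsto\St_1\otimes M^{(1)}\) is an equivalence onto the category of modules all of whose composition factors \(L(\lambda)\) satisfy \(\lambda+\rho\in p\Z^n\).
\end{enumerate}
We call the latter category the \emph{Steinberg component}.

Let \((\epsilon_c)_{c\in\F_p}\) be the standard basis of \(\Z^{\F_p}\). For a partition \(\lambda\) with at most \(n\) parts, put
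\[
\wt(\lambda)=\sum_{i=1}^n\epsilon_{\lambda_i+n-i},\qquad \omega=n\epsilon_0.
\]
Thus \(L(\lambda)\) lies in the Steinberg component exactly when \(\wt(\lambda)=\omega\). Adding a box of content \(c\) to \(\lambda\) adds \(\epsilon_{c+n}-\epsilon_{c+n-1}\) to \(\wt(\lambda)\). For \(\bi\in\F_p^N\) and \(0\le a\le N\), we accordingly put
\begin{equation}\label{eq:wt}
\wt_a(\bi)=\wt(\varnothing)+\sum_{c=1}^a(\epsilon_{i_c+n}-\epsilon_{i_c+n-1}).
\end{equation}

Let \(\sH_N\) act on \(V^{\otimes N}\), with \(M\) trivial. The \(y_a\) then act as the Jucys--Murphy elements, whose eigenvalues lie in \(\F_p\). Choose polynomials \(e_c\in\F_p[t]\), for \(c\in\F_p\), such that for every \(a\) the operator \(e_c(y_a)\) projects onto the generalized \(c\)-eigenspace of \(y_a\). Put
\[
e(\bi)=e_{i_1}(y_1)\cdots e_{i_N}(y_N)\in\sH_N.
\]
These elements act on \(V^{\otimes N}\) as orthogonal idempotents with sum \(1\).

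\begin{lemma}\label{lem:residues}
Every composition factor \(L(\lambda)\) of \(e(\bi)V^{\otimes N}\) satisfies \(\wt(\lambda)=\wt_N(\bi)\). If \(e(\bi)V^{\otimes N}\ne0\), then every \(\wt_a(\bi)\) has nonnegative coordinates with sum \(n\).
\end{lemma}
\begin{proof}
By \cite{Jucys}, the coefficients of \(\prod_a(t-y_a)\) come from the center of \(\Z\fS_N\). On the simple \(\Q\fS_N\)-module indexed by \(\lambda\), this product acts as \(\prod(t-c)\), where \(c\) runs through the contents of \(\lambda\). The coefficients define central elements of \(S_\Z(n,N)\). By Schur--Weyl duality, they act by the same scalars on the Weyl module of highest weight \(\lambda\), and hence on \(L(\lambda)\).

On a composition factor of \(e(\bi)V^{\otimes N}\), the product acts as \(\prod_a(t-i_a)\). So the \(i_a\) are the contents of \(\lambda\) modulo \(p\), which proves the first assertion. The second follows by applying the first to \(V^{\otimes a}\) and \((i_1,\ldots,i_a)\).
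\end{proof}

Put
\[
\varepsilon_N=\sum_{\wt_N(\bi)=\omega}e(\bi)\in\End_G(V^{\otimes N}).
\]
By Lemma~\ref{lem:residues}, the image of \(\varepsilon_N\) lies in the Steinberg component, and its kernel has no composition factor there. In particular, \(\varepsilon_N\) commutes with every \(G\)-endomorphism of \(V^{\otimes N}\).

\section{The Steinberg detection lemma}\label{sec:detection}

Throughout this section, \(\cK\subset\cZ\) is a subspace with the following properties.
\begin{enumerate}
\item[(K1)] It is stable under all the operators \(D_{l,a}\).
\item[(K2)] Its elements act by zero on the Steinberg component.
\end{enumerate}
Our aim is to show that \(\cK=0\).

\subsection{The Mackey filtration}

Fix \(s,l\ge0\). For \(\sigma\in\fS_{s+l}\), let \(b(\sigma)\) be the number of \(a\le s\) with \(\sigma(a)>s\). This function is monotone for the Bruhat order, and its level sets are the double cosets of \(\fS_s\times\fS_l\). For \(0\le b\le\min(s,l)\), the shortest element with value \(b\) is the permutation \(\tau_b\) which exchanges the blocks
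\[
\{s-b+1,\ldots,s\},\qquad\{s+1,\ldots,s+b\}
\]
and preserves the order within each. Put
\[
\cF_b=\bigoplus_{b(\sigma)\le b}\sigma\,\F_p[y_1,\ldots,y_{s+l}]\subset\sH_{s+l}.
\]
For a polynomial \(P\), the difference \(\sigma P-\sigma(P)\sigma\) involves only permutations strictly below \(\sigma\) in the Bruhat order. It follows that \(\cF_b\) is a bimodule over \(\cF_0=\sH_s\otimes\sH_l\), and that
\begin{equation}\label{eq:mackey}
\cF_b=\cF_0\tau_b\cF_0+\cF_{b-1},\qquad
\tau_b\,e(\bi)\equiv e(\tau_b\bi)\,\tau_b\pmod{\cF_{b-1}};
\end{equation}
compare \cite[\S3.5]{Kleshchev}.

\begin{proposition}\label{prop:convexity}
For all \(s,l\ge0\), \(z\in\cK\) and \(\phi\in\sH_{s+l}\), one has
\[
\tr_l(z\phi)\,\varepsilon_s=0\qquad\text{in }\End_G(V^{\otimes s}).
\]
\end{proposition}
\begin{proof}
We use induction on \(l\), for all \(s\) at once. For \(l=0\), the assertion follows from (K2). Let \(l>0\), and write
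\[
\Theta(\phi)=\tr_l(z\phi)\,\varepsilon_s=\varepsilon_s\,\tr_l(z\phi).
\]
We prove that \(\Theta(\cF_b)=0\) by a second induction on \(b\).

For \(h'\in\sH_s\) and \(h\in\sH_l\), Lemma~\ref{lem:traces}\eqref{item:Dh} gives
\[
\Theta(h'\otimes h)=h'\,(D_hz)_{V^{\otimes s}}\,\varepsilon_s.
\]
This is zero by (K1) and (K2), which settles the case \(b=0\).

Let \(b\ge1\). Lemma~\ref{lem:traces}\eqref{item:cyclic} gives
\[
\Theta\bigl((h_1'\otimes h_1)\,\tau_b\,(h_2'\otimes h_2)\bigr)
=h_1'\,\Theta\bigl((1\otimes h_2h_1)\tau_b\bigr)\,h_2'.
\]
By~\eqref{eq:mackey}, it therefore suffices to show that \(\Theta(h\tau_be(\bi))=0\) for every \(h\in1\otimes\sH_l\) and every \(\bi\in\F_p^{s+l}\). Since \(e(\bi)\) acts as an idempotent and \(\Theta(\cF_{b-1})=0\), the congruence in~\eqref{eq:mackey} gives
\[
\Theta\bigl(h\tau_be(\bi)\bigr)=\Theta(\phi_\bi),\qquad
\phi_\bi=h\,e(\tau_b\bi)\,\tau_b\,e(\bi).
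\]
The operator \(\varepsilon_s\otimes1\) is the sum of the \(e(\mathbf j)\) with \(\wt_s(\mathbf j)=\omega\), and it commutes with \(z\) and \(h\). Using the two expressions for \(\Theta\), we see that \(\Theta(\phi_\bi)=0\) unless
\begin{equation}\label{eq:surviving}
e(\bi)V^{\otimes(s+l)}\ne0,\qquad \wt_s(\bi)=\omega,\qquad \wt_s(\tau_b\bi)=\omega.
\end{equation}

Assume~\eqref{eq:surviving}. By~\eqref{eq:wt},
\[
\wt_s(\tau_b\bi)=\wt_{s-b}(\bi)+\wt_{s+b}(\bi)-\wt_s(\bi).
\]
Hence
\[
\wt_{s-b}(\bi)+\wt_{s+b}(\bi)=2n\epsilon_0.
\]
By Lemma~\ref{lem:residues}, both summands have nonnegative coordinates with sum \(n\). Both are therefore equal to \(\omega\). In particular, \(\phi_\bi=\phi_\bi(\varepsilon_{s+b}\otimes1)\) as operators, and so
\[
\tr_l(z\phi_\bi)=\tr_b\bigl(\tr_{l-b}(z\phi_\bi)\,\varepsilon_{s+b}\bigr).
\]
The right-hand side is zero by the induction on \(l\).
\end{proof}

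\subsection{Proof of the lemma}

\begin{lemma}\label{lem:separation}
Let \(u\in\End_G(V^{\otimes d})\) be nonzero. There are \(s\ge0\) and a homomorphism of modules
\[
\beta:\End(V^{\otimes d})\longrightarrow\End(V^{\otimes s})
\]
such that \(\beta(u)\,\varepsilon_s\ne0\).
\end{lemma}
\begin{proof}
Let \(E=\End(V^{\otimes d})/\F_pu\). Choose \(j\ge1\) so that \((p^j-1)\rho+\nu\) is dominant for every weight \(\nu\) of \(E^*\). By (S1), the tensor identity and Kempf's vanishing theorem, \(E^*\otimes\St_j\) has a filtration by induced modules. Since \(\St_j\) is a Weyl module, \cite[II.4.13]{Jantzen} gives
\[
\Ext^1_G\bigl(E,\End(\St_j)\bigr)=\Ext^1_G(\St_j,E^*\otimes\St_j)=0.
\]
Hence there is a homomorphism \(\beta_0:\End(V^{\otimes d})\to\End(\St_j)\) with \(\beta_0(u)=\operatorname{id}\).

Let \(s\) be the size of the partition \((p^j-1)\rho\). Antisymmetrizing along its columns gives a highest weight vector of this weight in \(V^{\otimes s}\). As \(\St_j\) is a simple Weyl module, we obtain an embedding \(i:\St_j\to V^{\otimes s}\). Contravariant duality gives a surjection \(q:V^{\otimes s}\to\St_j\). We have \(q\varepsilon_s=q\), because \(\St_j\) lies in the Steinberg component. Put \(\beta(u')=i\,\beta_0(u')\,q\). Then \(\beta(u)\varepsilon_s=iq\ne0\).
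\end{proof}

\begin{theorem}[The Steinberg detection lemma]\label{thm:detection}
Every subspace \(\cK\subset\cZ\) satisfying \textup{(K1)} and \textup{(K2)} is zero.
\end{theorem}
\begin{proof}
Suppose that \(z\in\cK\) is nonzero. Choose \(d\) with \(u=z(X^{\otimes d})\ne0\), and choose \(s\) and \(\beta\) as in Lemma~\ref{lem:separation}. The algebra \(\End_G(V^{\otimes(s+d)})\) is spanned by permutations \cite[Thm.~4.1]{DP}. Thus \(\beta\) is a linear combination of the maps
\[
u'\longmapsto\tr_d\bigl(\sigma(1\otimes u')\bigr)\qquad(\sigma\in\fS_{s+d}).
\]
Following the cycles of \(\sigma\), we find that \(\beta(X^{\otimes d})\) is a linear combination of matrices
\begin{equation}\label{eq:covariant}
\tr(X^{k_1})\cdots\tr(X^{k_c})\cdot\sigma'\cdot\bigl(X^{a_1}\otimes\cdots\otimes X^{a_s}\bigr),
\end{equation}
where \(\sigma'\in\fS_s\), \(k_i\ge1\) and \(a_i\ge0\).

Choose a power \(Q\) of \(p\) with \(z(\fm^Q)=0\). The entries of \(X^Q-1=(X-1)^Q\) lie in \(\fm^Q\). We can therefore add \(Q\) to each \(a_i\) without changing the value of \(z\) on~\eqref{eq:covariant}, and so we may assume that every \(a_i\ge1\).

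The matrix~\eqref{eq:covariant} is then equal to \(\tr_l(X^{\otimes(s+l)}\phi)\) for some \(l\) and some permutation \(\phi\in\fS_{s+l}\). Indeed, take \(\phi\) to be the product of \(\sigma'\) with the following disjoint cycles: for each \(i\le s\), a cycle through \(i\) and \(a_i-1\) new indices, and for each \(i\le c\), a cycle through \(k_i\) new indices.

Thus \(\beta(u)=z(\beta(X^{\otimes d}))\) is a linear combination of operators \(\tr_l(z\phi)\). Proposition~\ref{prop:convexity} gives \(\beta(u)\varepsilon_s=0\), a contradiction.
\end{proof}

\section{Restriction to \texorpdfstring{\(\GL_{n-1}\)}{GL(n-1)}}\label{sec:corner}

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:vanishing}
Let \(\theta\in\cZ(V)\). If \(\xi\theta=0\) and \(\tr(x^j\theta)=0\) for all \(j\ge0\), then \(\theta=0\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relations}\eqref{item:rankone} and induction, \(\xi x^j\theta=0\) for every \(j\). Lemma~\ref{lem:relations}\eqref{item:chi} therefore gives
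\[
\xi\,\chi(t)\,x^j\theta=\frac{\chi(t)-\chi(x)}{t-x}\,x^j\theta\qquad(j\ge0).
\]
Since this holds for every \(j\) and for each coefficient in \(t\), we may substitute \(t=x+u\), where \(u\) is an indeterminate. We obtain
\[
\xi\,\chi(x+u)\,\theta=\frac{\chi(x+u)-\chi(x)}{u}\,\theta.
\]
Write \(\chi(x+u)=\sum_{j=0}^n\chi_ju^j\), with \(\chi_j\in\Lambda_n[x]\). The last identity says that \(\xi\chi_j\theta=\chi_{j+1}\theta\) for \(j<n\). Now \(\chi_n=1\), and \(\chi_0=\chi(x)\) acts by zero. Hence \(\theta=\xi^n\chi_0\theta=0\).
\end{proof}

\subsection{Stability under partial traces}

Assume that \(n\ge2\), and write
\[
X=\begin{pmatrix}A&v\\w&X_{nn}\end{pmatrix},\qquad A=X^{(n-1)},\qquad
\cR=\Lambda_n\cO_{n-1}\subset\cO.
\]
The Schur complement formula gives
\[
\frac{\det(t-X)}{\det(t-A)}=t-X_{nn}-\sum_{j\ge0}wA^jv\,t^{-j-1}.
\]
Therefore
\begin{equation}\label{eq:inR}
X_{nn}\in\cR,\qquad wA^jv\in\cR\quad(j\ge0).
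\end{equation}

\begin{lemma}\label{lem:firstorder}
Let \(z\in\cZ\) vanish on \(\cR\). Then \(z\) vanishes on \((X^j)_{ab}\,\cR\) for all \(j\ge0\) and all \(a,b\le n\).
\end{lemma}
\begin{proof}
For \(F\in\cO_{n-1}\), put \(\theta(F)=z(F\,vw)\). This is an invariant matrix-valued distribution for \(\GL_{n-1}\). We apply Lemma~\ref{lem:vanishing} to it, with \(n-1\) in place of \(n\). By~\eqref{eq:inR},
\[
\tr(x^j\theta)(F)=z(F\,wA^jv)=0.
\]
For \(a,c<n\), we have
\[
\ad_{cn}(v_aF)=v_a\sum_{b<n}w_b\,\partial_{cb}F+(\delta_{ac}X_{nn}-A_{ac})F.
\]
The functional \(z\) vanishes on the left-hand side by~\eqref{eq:infinitesimal}, and on the last term by~\eqref{eq:inR}. Its value on the remaining term is the \((a,c)\) entry of \((\xi\theta)(F)\). Thus \(\xi\theta=0\), and Lemma~\ref{lem:vanishing} gives \(\theta=0\). Applying this to \(\varphi z\) for every \(\varphi\in\Lambda_n\), we obtain
\[
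z(v_aw_b\,\cR)=0\qquad(a,b<n).
\]
The functional \(z\) also vanishes on \(v_a\cR\) and \(w_a\cR\), since these spaces have nonzero weight under conjugation by \(\operatorname{diag}(1,\ldots,1,t)\).

Finally, expand \(X^j\) by block multiplication. By~\eqref{eq:inR}, all its entries lie in
\[
\cR+\sum_av_a\cR+\sum_aw_a\cR+\sum_{a,b}v_aw_b\cR.
\]
This is an \(\cR\)-module on which \(z\) vanishes.
\end{proof}

\begin{proposition}\label{prop:stability}
The space \(\cK=\{z\in\cZ:z(\cR)=0\}\) is stable under all the operators \(D_{l,a}\).
\end{proposition}
\begin{proof}
Put
\[
\cK(V)=\{\eta\in\cZ(V):(P(x)\eta)(\cO_{n-1})=0\text{ for all }P\in\Lambda_n[t]\}.
\]
This space is stable under \(\Lambda_n[x]\), and \(\tr\cK(V)\subset\cK\). Lemma~\ref{lem:firstorder} says that \(\iota\cK\subset\cK(V)\). Since \(D_{l,a}=\tr\circ\,y^ax^l\iota\), it remains to show that \(y\) preserves \(\cK(V)\).

Suppose first that \(\eta\in\cZ(V)\) vanishes on \(\cO_{n-1}\), and let \(F\in\cO_{n-1}\). For \(a<n\) we have \(R_{ab}F\in\cO_{n-1}\). Moreover,
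\[
R_{nn}F=0,\qquad R_{nb}F=-\ad_{nb}F\quad(b<n).
\]
By~\eqref{eq:infinitesimal}, \(\eta(R_{ab}F)=0\) in every case. Lemma~\ref{lem:relations}\eqref{item:y} now shows that \(y\eta\) vanishes on \(\cO_{n-1}\).

Next, Lemma~\ref{lem:relations} gives
\[
[x,y]=x\circ\iota\circ\tr,\qquad
[y,\chi(t)]=x\,\frac{\chi(t)-\chi(x)}{t-x}.
\]
Thus the commutator of \(y\) with each generator of \(\Lambda_n[x]\) preserves \(\cK(V)\). By the Leibniz rule, so does \([P(x),y]\) for every \(P\in\Lambda_n[t]\). For \(\eta\in\cK(V)\), both terms on the right of
\[
P(x)\,y\eta=y\,P(x)\eta+[P(x),y]\,\eta
\]
therefore vanish on \(\cO_{n-1}\). Hence \(y\eta\in\cK(V)\).
\end{proof}

\section{Frobenius descent and completion of the proof}\label{sec:completion}

\subsection{The restriction theorem modulo \texorpdfstring{\(p\)}{p}}\label{subsec:modp}

For a partition \(\lambda\) with at most \(n\) parts, put
\begin{equation}\label{eq:highest}
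F_\lambda=\prod_{k=1}^n\det\bigl(X^{(k)}\bigr)^{\lambda_k-\lambda_{k+1}}\in\Gamma_n,\qquad\lambda_{n+1}=0.
\end{equation}
Over any field, this is the diagonal matrix coefficient of the highest weight vector in the simple module of highest weight \(\lambda\). This follows from the Gauss decomposition.

\begin{proposition}\label{prop:modp}
If \(z\in\cZ\) vanishes on \(\Gamma_n\), then \(z=0\).
\end{proposition}
\begin{proof}
We use induction on \(n\). For \(n=1\) we have \(\Gamma_1=\cO_1\). Let \(n\ge2\), and let \(\cK\) be the space of \(z\in\cZ\) which vanish on \(\Gamma_n\).

For \(z\in\cK\) and \(\varphi\in\Lambda_n\), the restriction of \(\varphi z\) to \(\cO_{n-1}\) is an invariant distribution which vanishes on \(\Gamma_{n-1}\). It is zero by induction. Since also \(\Gamma_n\subset\cR\), the space \(\cK\) is the one considered in Proposition~\ref{prop:stability}.

For \(j\ge0\), let \(\fm_j\) be the ideal generated by the elements \((X_{ab}-\delta_{ab})^{p^j}\), and put
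\[
\cK_j=\{z\in\cK:z(\fm_j)=0\}.
\]
Then \(\cK\) is the union of the \(\cK_j\). We show that \(\cK_j=0\) by induction on \(j\). For \(j=0\), this holds because \(\cO=\F_p\oplus\fm_0\) and \(1\in\Gamma_n\).

Let \(j\ge1\). The ideal \(\fm_j\) is stable under the derivations \(\partial_{ab}\). Hence the operators \(\iota\), \(x\), \(y\) and \(\tr\) preserve the condition of vanishing on \(\fm_j\). Together with Proposition~\ref{prop:stability}, this shows that \(\cK_j\) satisfies (K1).

To check (K2), let \(z\in\cK_j\). Define an \(\F_p\)-linear functional by
\[
z'(F)=z\bigl(F_{(p-1)\rho}\,F^p\bigr).
\]
It vanishes on \(\fm_{j-1}\), and by~\eqref{eq:highest} it vanishes on \(\Gamma_n\). Let \(M\) be a module. By (S2), the element \(z\) acts on \(\St_1\otimes M^{(1)}\) as \(1\otimes\alpha_M\) for some \(\alpha_M\in\End_G(M)\). The matrix coefficients of \(M^{(1)}\) are the \(p\)-th powers of those of \(M\). Taking the coefficient of the highest weight vector of \(\St_1\), we find that
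\[
\alpha_M=z'_M.
\]
In particular, \(z'\) acts on every module by a \(G\)-endomorphism, so it is invariant. Thus \(z'\in\cK_{j-1}=0\), and every \(\alpha_M\) is zero. This proves (K2), and Theorem~\ref{thm:detection} gives \(\cK_j=0\).
\end{proof}

\subsection{The restriction theorem over arbitrary rings}

We now return to the integral notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:GT}]
The group \(\cO/(J+\Gamma_n)\) is graded, and it is finitely generated in each degree. Suppose that it is nonzero in degree \(d\). Then, for some prime \(p\), there is a nonzero invariant functional \(\zeta:\cO\to\F_p\) which vanishes on \(\Gamma_n\) and in all degrees other than \(d\).

As in \cite[\S1.6]{Tange}, we move \(\zeta\) to the identity. The substitution \(X\mapsto X+1\) commutes with conjugation and preserves \(\Gamma_n\). Hence
\[
z(F)=\zeta\bigl(F(X+1)\bigr)
\]
is a nonzero invariant functional which vanishes on \(\Gamma_n\) and on \(\fm^{d+1}\). This contradicts Proposition~\ref{prop:modp}. Therefore \(\cO=J+\Gamma_n\). The second assertion follows from Lemma~\ref{lem:central}.
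\end{proof}

\begin{corollary}\label{cor:integrality}
For an invariant functional \(z:\cO\to\Q\), the following are equivalent.
\begin{enumerate}
\item\label{item:all} \(z(\cO)\subset\Z\).
\item\label{item:corner} \((\varphi z)(\cO_{n-1})\subset\Z\) for every \(\varphi\in\Lambda_n\).
\item\label{item:GT} \(z(\Gamma_n)\subset\Z\).
\end{enumerate}
\end{corollary}
\begin{proof}
The inclusions \(\Gamma_n\subset\Lambda_n\cO_{n-1}\subset\cO\) show that~\eqref{item:all} implies~\eqref{item:corner} and that~\eqref{item:corner} implies~\eqref{item:GT}. Since \(\cO=J+\Gamma_n\), condition~\eqref{item:GT} implies~\eqref{item:all}.
\end{proof}

\subsection{The congruences}

An invariant functional \(z:\cO\to\Q\) acts on the simple polynomial \(G_\Q\)-module of highest weight \(\lambda\) by a scalar, which we denote by \(\widehat z(\lambda)\). Let \(s_\lambda\in\Lambda_n\) be the Schur polynomial. Taking the trace and the coefficient~\eqref{eq:highest} gives
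\begin{equation}\label{eq:eigenvalue}
z(s_\lambda)=\widehat z(\lambda)\dim_n\lambda,\qquad z(F_\lambda)=\widehat z(\lambda).
\end{equation}
Write \(z|_{n-1}\) for the restriction of \(z\) to \(\cO_{n-1}\). If \(\lambda\) has at most \(n-1\) parts, then \(F_\lambda\) is the same polynomial for \(\GL_{n-1}\) and for \(\GL_n\). The two formulas in~\eqref{eq:eigenvalue} therefore give
\begin{equation}\label{eq:two-operations}
\widehat{s_\nu z}(\lambda)=\sum_\mu c^\mu_{\lambda\nu}\,\frac{\dim_n\mu}{\dim_n\lambda}\,\widehat z(\mu),
\qquad
\widehat{z|_{n-1}}(\lambda)=\widehat z(\lambda)\quad(\lambda_n=0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Let \(z\) be the central element of \(S_\Q(n,r)\) with \(\widehat z=f\) on partitions of \(r\). It lies in \(S_\Z(n,r)\) exactly when \(z(\cO)\subset\Z\). By Corollary~\ref{cor:integrality}, this holds exactly when \(z\) takes integer values on the products
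\[
s_{\nu^1}(X^{(1)})\,s_{\nu^2}(X^{(2)})\cdots s_{\nu^n}(X^{(n)})
\]
of degree \(r\), since these span the degree-\(r\) part of \(\Gamma_n\). To evaluate \(z\) on such a product, multiply \(z\) by \(s_{\nu^n}\), restrict to \(\cO_{n-1}\), multiply by \(s_{\nu^{n-1}}\), and continue down to \(\cO_0=\Z\). By~\eqref{eq:two-operations}, the result is the sum in~\eqref{eq:schur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on \(n\), starting from the trivial case \(n=0\). Let \(z\in Z(U)\), and put \(f=\HC(z)\). By~\eqref{eq:eigenvalue} and the Weyl dimension formula,
\[
z(s_\mu)=(\delta_nf)(\mu+\rho).
\]
This remains true for every \(\mu\in\Z_{\ge0}^n\), with \(s_\mu\) defined by the Weyl character formula, because both sides are alternating in \(\mu+\rho\). For \(\varphi=\sum_\kappa a_\kappa T^\kappa\in\Lambda_n\), we have \(\varphi s_\lambda=\sum_\kappa a_\kappa s_{\lambda+\kappa}\). It follows that
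\begin{equation}\label{eq:star}
\HC(\varphi z)=\varphi*f.
\end{equation}
In particular, multiplication by the determinant replaces every \(m_i\) by \(m_i+1\).

By~\eqref{eq:two-operations}, the central distribution \((\varphi z)|_{n-1}\) has Harish-Chandra image
\[
(\varphi*f)(m_1+1,\ldots,m_{n-1}+1,0).
\]
The determinant of \(X^{(n-1)}\) is a unit modulo every power of the ideal of the identity. Multiplication by it is therefore bijective on both the integral and the rational distributions of \(\GL_{n-1}\). By the induction hypothesis, \((\varphi z)|_{n-1}\) is integral if and only if
\[
(\varphi*f)(m_1,\ldots,m_{n-1},0)\in\cC_{n-1}.
\]
Corollary~\ref{cor:integrality} now shows that \(z\in U_\Z\) if and only if \(f\in\cC_n\). Since \(Z(U_\Z)=Z(U)\cap U_\Z\), the theorem follows.
\end{proof}

\end{document}
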